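\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}_+}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title{\bf A necessary and sufficient condition for localization in the porous medium equation with spatially-dependent absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The region swept by the support of non-negative solutions to
\[
\partial_tu=\Delta u^m-V(x)u^p,\qquad (t,x)\in(0,\infty)\times\R^N,
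\]
with $m>1$ and $0<p<m$ is characterized for an arbitrary locally bounded weight $V\ge0$. Up to a factor on the initial condition depending only on $m$ and $p$, a solution stays in a given compact set until a given time if and only if its initial condition satisfies a capacitary inequality. A necessary and sufficient condition on $V$ for the localization of all compactly supported solutions follows, in every dimension. Under an optimal logarithmic integrability assumption, it reduces for $N\ne2$ to the divergence of an explicit series. For power weights the critical exponent is $-2-\max\{N,2\}(m-p)$, with a sharp correction of the form $\exp(-c\sqrt{\ln|x|})$ in the plane. The proofs combine convex duality, a comparison principle for time integrals of solutions and weighted inequalities for subharmonic functions.
\end{abstract}

\section{Introduction}

Our purpose is to determine how far the support of a non-negative solution to the Cauchy problem
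\begin{subequations}\label{CP}
\begin{align}
\partial_tu&=\Delta u^m-V(x)u^p,\qquad (t,x)\in(0,\infty)\times\R^N,\label{eq1}\\
u(0,x)&=u_0(x),\qquad x\in\R^N,
\end{align}
\end{subequations}
can travel, assuming only that
\begin{equation}\label{range}
m>1,\qquad 0<p<m,\qquad V\in L^\infty_{\rm loc}(\R^N),\quad V\ge0.
\end{equation}
Diffusion alone spreads a compactly supported datum over the whole space, while absorption may keep it in a fixed ball forever. The latter property is called \emph{localization}, and it goes back to \cite{Ka74} for constant $V$. It governs the large time behavior: when $V\equiv1$ and $1<p<m$, the function $t^{1/(p-1)}u$ approaches a constant on the set eventually occupied by the solution and vanishes elsewhere, see \cite{BNP82,CV99}.

The role of the weight was studied by Peletier and Tesei \cite{PT85} in dimension $N=1$. For a class of weights containing $|x|^\sigma$, $\sigma>0$, they showed that solutions are localized if $1<p<m$ and reach every point if $p\ge m$. These weights are the subject of several recent works in any dimension, dealing with $p<1$ \cite{ILS24}, $1<p<m$ \cite{IM26} and $p=m$ \cite{IL26}. In the last one, Iagar and Lauren\c{c}ot describe $1<p<m$ as the less understood range, and expect the dichotomy of \cite{PT85} to persist for $N\ge2$.

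For $p\ge m$ the weight plays no role in this dichotomy. Indeed, $w=\int_0^tu^m\,d\tau$ satisfies $-\Delta w+Cw\ge u_0-u(t)$ in any given ball and $\|u(t)\|_\infty\to0$, so that a non-trivial solution reaches every point. For $p<m$ the answer depends on the decay of $V$ and on the geometry of the region where $V$ is small. Sufficient conditions come from barriers or from local energy estimates \cite{ADS02,DV85}. Criteria in terms of local masses are known for waiting times when $V\equiv0$ \cite{Al85,CS85} and for the shrinking of supports under homogeneous absorption \cite{De08}, and the decay of the mass in inhomogeneous media is studied in \cite{BT20}. To our knowledge, no necessary and sufficient condition covering general weights was available, even for $N=1$. The goal of this work is to give one, and to make it explicit for large classes of weights.

\paragraph{Notation.} We assume \eqref{range} throughout and set
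\[
m':=\frac m{m-1},\qquad \theta:=\frac pm,\qquad q:=\frac m{m-p}=\frac1{1-\theta}.
\]
We write $B_r:=B(0,r)$, $A_r:=\{r<|x|<2r\}$, and $\av zA$ for the mean value of $z$ on $A$. Initial conditions belong to the set $\cX$ of bounded, non-negative and compactly supported functions. For $T\in(0,\infty]$, $\Sigma_T(u_0)$ is the closure of the union of the supports of $u(t)$, $0\le t<T$. The weight $V$ is \emph{localizing} if $\Sigma_\infty(u_0)$ is bounded for all $u_0\in\cX$.

The test functions are the elements of
\[
\cT_T:=\{\psi\in C_c^2([0,T)\times\R^N):\ \partial_t\psi\le0\},
\]
and are thus non-negative. For $\alpha,\beta\in\R$ and $\nu>0$, let
\[
e(\alpha,\beta,\nu):=\frac{|\alpha|^{m'}}{\nu^{m'-1}}+\frac{|\beta|^q}{\nu^{q-1}},
\]
with $e(0,0,0):=0$ and $e:=\infty$ at all other points where $\nu\le0$. This function is convex and positively homogeneous of degree one. For a closed set $K$ and a continuous function $f\ge0$ on $K$, we define
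\[
\cE_K(\psi;f):=\int_0^\infty\!\!\int_Ke(\partial_t\psi,V\psi,\Delta\psi+f)\,dxdt,\qquad \cE_K(\psi):=\cE_K(\psi;0).
\]
Note that $\psi(t)$ is subharmonic in the interior of $K$ if $\cE_K(\psi)<\infty$. Finally,
\begin{align*}
\|u_0\|_{K,T}&:=\sup\Big\{\int u_0\psi(0)\,dx:\ \psi\in\cT_T,\ \cE_K(\psi)\le1\Big\},\\
\cW_{K,T}(u_0;f)&:=\sup\Big\{\int u_0\psi(0)\,dx-\cE_K(\psi;f):\ \psi\in\cT_T\Big\}.
\end{align*}

\paragraph{Main results.} The first theorem states that $\|u_0\|_{K,T}$ decides whether the solution leaves $K$ before time $T$.

\begin{theorem}\label{th.main}
There is $\kappa\ge1$, depending only on $m$ and $p$, such that, for all $u_0\in\cX$, $T\in(0,\infty]$ and compact sets $K\subset\R^N$,
\begin{equation}\label{main1}
\|u_0\|_{K,T}\le\frac1\kappa\quad\Longrightarrow\quad\Sigma_T(u_0)\subset K\quad\Longrightarrow\quad\|u_0\|_{K,T}\le\kappa.
\end{equation}
Moreover, if $\Sigma_T(u_0)\subset K$, then, for every continuous $f\ge0$ on $K$,
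\begin{equation}\label{main2}
\cW_{K,T}(u_0/\kappa;f)\le\int_0^T\!\!\int_Kfu^m\,dxdt\le\cW_{K,T}(\kappa u_0;f).
\end{equation}
\end{theorem}

The constant depends neither on the weight nor on the dimension. According to the choice of $K$ and $T$, \eqref{main1} is a criterion for waiting times, for arrival times, or for regions which are never invaded. Since the bounds are convex in $u_0$, it also yields a superposition principle: if several data are confined to $K$, then so is any convex combination of them, divided by $\kappa^2$.

The factor $\kappa$ disappears when all data are considered at once. Let us introduce the non-decreasing limit
\[
\Cp(V):=\lim_{R\to\infty}\ \inf\big\{\cE_{\bar B_R}(\psi):\ \psi\in\cT_\infty,\ \av{\psi(0)}{B_1}=1\big\}.
\]

\begin{corollary}\label{cor.loc}
The weight $V$ is localizing if and only if $\Cp(V)=\infty$.
\end{corollary}

We turn to explicit forms of these criteria. The first one locates the support for arbitrary data. It applies to $V=|x|^\sigma$ and to $V=|P|^\sigma$, where $\sigma\ge0$ and $P\ne0$ is a polynomial.

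\begin{theorem}\label{th.max}
Assume that $V\not\equiv0$ and that $\|V\|_{L^\infty(B)}\le\Lambda\av VB$ for every ball $B$. Set
\[
b(x,r):=\big(r^2\av V{B(x,r)}\big)^{1/(m-p)},\qquad \mathcal Mu_0(x):=\sup_{r>0}\frac{\av{u_0}{B(x,r)}}{b(x,r)}.
\]
Then $V$ is localizing and there is $C_0=C_0(N,m,p,\Lambda)$ such that
\[
\{\mathcal Mu_0>C_0\}\subset\Sigma_\infty(u_0)\subset\overline{\{\mathcal Mu_0>1/C_0\}},\qquad u_0\in\cX.
\]
\end{theorem}

For weights which may decay at infinity, we obtain a test of Wiener type. For $j\ge0$, let
\[
V_j:=\av V{A_{2^j}},\qquad M_j:=2^{j\max\{N,2\}}(4^jV_j)^{1/(m-p)}.
\]
Let $\omega:=(N-2)/N$ if $N\ge3$ and $\omega:=m/(2m+1)$ if $N=1$. We define $\Phi(0):=0$, $\Phi:=1$ on $[1,\infty)$ and, for $x\in(0,1)$,
\[
\Phi(x):=\begin{cases}x^{\min\{m-p,\omega\}}&\text{if }m-p\ne\omega,\\ x^\omega(1+|\ln x|)&\text{if }m-p=\omega.\end{cases}
\]

\begin{theorem}\label{th.series}
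Let $N\ne2$.
\begin{itemize}
\item[(a)] If $\sum_j\Phi(M_j)<\infty$, then $V$ is not localizing.
\item[(b)] If $\sum_j\Phi(M_j)=\infty$, then $V$ is localizing, provided that $V>0$ a.e.\ and
\begin{equation}\label{H}
\sup_{j\ge0}\ \av{\ln_+^s(V_j/V)}{A_{2^j}}<\infty\qquad\text{for some }s>N-1.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{H} requires no symmetry and no relation between different annuli. It holds for the product of any Muckenhoupt weight with any power of $1+|x|$. In the plane, the threshold has a different form.

\begin{theorem}\label{th.plane}
Let $N=2$ and $V^{(\gamma)}(x):=|x|^{-2-2(m-p)}\exp\big(-\gamma(m-p)\sqrt{\ln|x|}\big)$ for $\gamma\ge0$, $|x|>1$.
\begin{itemize}
\item[(a)] If $V\le CV^{(\gamma)}$ near infinity, with $\gamma>4$, then $V$ is not localizing.
\item[(b)] If $V\ge cV^{(\gamma)}$ near infinity, with $c>0$ and $\gamma<4$, then $V$ is localizing.
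\end{itemize}
\end{theorem}

We do not evaluate $\Cp(V)$ for $\gamma=4$. The last two theorems show that, in every dimension, a weight comparable to $(1+|x|)^\sigma$ is localizing if and only if
\[
\sigma\ge-2-\max\{N,2\}(m-p).
\]
For $N=1$ this particular case overlaps with \cite{PT85}, and for $\sigma\ge0$ it also follows from classical barriers.

Let us describe the proofs. The second implication in \eqref{main1} is an instance of the nonlinear capacity method \cite{MP01}, and the point is its converse. As in the work of Baras and Pierre \cite{BP85} on equations with a convex source, we rely on duality. A related duality for the equation without absorption appears in martingale transport \cite{HT19}. Here the Hahn--Banach theorem only provides a supersolution to the equation integrated in time,
\[
-\Delta w+(\partial_tw)^{1/m}+V\int_0^t(\partial_tw)^\theta\,d\tau=u_0,
\]
whose memory term is not monotone with respect to $w$. The main step is to prove that a comparison principle nevertheless holds up to a constant. It uses the envelope of the rescalings which underlie the B\'enilan--Crandall estimate \cite{BC81}. Once Theorem~\ref{th.main} is known, localization becomes a question about subharmonic functions, for which rough weights can be handled by an argument of Domar \cite{Do57}.

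The exponent in \eqref{H} cannot be lowered.

\begin{proposition}\label{prop.opt}
For $N\ge2$, there is a weight $0<V\le1$ which is not localizing, although $\inf_jV_j>0$ and the supremum in \eqref{H} is finite for $s=N-1$.
\end{proposition}

Section~\ref{sec.aux} contains preparatory material. Theorem~\ref{th.main}, Corollary~\ref{cor.loc} and Theorem~\ref{th.max} are proved in Section~\ref{sec.crit}. Parts (b) of Theorems~\ref{th.series} and~\ref{th.plane} are established in Section~\ref{sec.loc}, and parts (a) in Section~\ref{sec.nonloc}, along with Proposition~\ref{prop.opt}.

\section{Auxiliary results}\label{sec.aux}

\subsection{Well-posedness}

We use the following standard facts, see \cite{Va07}, \cite[Section~2]{ILS24} and, for continuity, \cite{PV93}. For $u_0\in\cX$, Problem~\eqref{CP} has a unique bounded non-negative weak solution $u\in C([0,\infty),L^1(\R^N))$, which is continuous for $t>0$. The comparison principle holds for \eqref{CP} and for the Dirichlet problem. In particular, $u$ is non-decreasing in $u_0$ and non-increasing in $V$. It thus lies below the solution to the porous medium equation, so that $\Sigma_T(u_0)\subset B_R$ for $T<\infty$, with $R$ independent of $V$. Finally, two solutions supported in $B_R$ up to time $t$ satisfy
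\begin{equation}\label{stab}
\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1+t\|u_0\|_\infty^p\|V-\tilde V\|_{L^1(B_R)}.
\end{equation}

\subsection{Two properties of the energy density}

By Young's inequality, for each $\eta>0$ there is $C_\eta$, depending also on $m$ and $p$, such that
\begin{equation}\label{young}
|\alpha|z+|\beta|z^p\le\eta\nu z^m+C_\eta e(\alpha,\beta,\nu),\qquad z\ge0,\ \nu\ge0.
\end{equation}
Next, we fix a convex function $\Theta\in C^2(\R)$ which vanishes exactly on $(-\infty,0]$ and satisfies $\Theta'\le1$. If $\psi=\Theta(\Psi)$ with $\Psi\in C^2$, then $\psi\le\Theta'(\Psi)\Psi$ and $\Delta\psi\ge\Theta'(\Psi)\Delta\Psi$. By homogeneity,
\begin{equation}\label{trunc}
e(\partial_t\psi,V\psi,\Delta\psi)\le e(\partial_t\Psi,V\Psi,\Delta\Psi)\ \text{ on }\{\Psi>0\},
\end{equation}
and the left-hand side vanishes elsewhere.

\subsection{Weighted inequalities for subharmonic functions}

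The first step of the next proof adapts the argument of \cite{Do57}.

\begin{lemma}\label{lem.sub}
Let $s>N-1$ and let $r,b,\Lambda>0$ satisfy
\begin{equation}\label{Hloc}
\Big\langle\ln_+^s\frac{b^{m-p}}{r^2V}\Big\rangle_{A_r}\le\Lambda.
\end{equation}
There is $C=C(N,m,p,s,\Lambda)$ such that, for all non-negative subharmonic $\psi\in C^2(\bar B_{2r})$,
\begin{align}
b^{m-p}r^{N-2}\max_{\bar B_{3r/2}}\psi&\le C\int_{A_r}V\psi\,dx,\label{S}\\
b^mr^{N-2}\max_{\bar B_{3r/2}}\psi&\le C\int_{A_r}e(0,V\psi,\Delta\psi)\,dx,\label{D}
\end{align}
and, for all $\psi\in\cT_\infty$,
\begin{equation}\label{L}
br^N\max_{\bar B_r}\psi(0)\le C\cE_{\bar B_{2r}}(\psi).
\end{equation}
\end{lemma}

\begin{proof}
In the proofs of \eqref{S} and \eqref{D} we take $r=b=1$, by scaling. Set $g:=\ln_+(1/V)$ and $\mathsf m(\rho):=\max_{\bar B_\rho}\psi$.

\medskip\noindent\textbf{Step 1.} We claim that, with $a:=N/(s-N+1)$,
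\begin{equation}\label{domar}
\mathsf m(\rho)\le\exp(C\delta^{-a})\int_{A_1\cap B_{\rho+\delta}}V\psi\,dx,\qquad \tfrac32\le\rho<\rho+\delta\le2.
\end{equation}
This includes \eqref{S}. By homogeneity, it suffices to show that $\ell:=\ln\mathsf m(\rho)\le C\delta^{-a}$ when the integral is at most one and $\ell\ge1$.

Let $\rho_0:=\rho$ and, as long as $\rho_i<\rho+\delta$, let $\rho_{i+1}$ be the largest radius not exceeding $\rho+\delta$ at which $\mathsf m\le\exp(\ell+i+1)$. The numbers $d_i:=\rho_{i+1}-\rho_i$ are finitely many and add up to $\delta$. By the maximum principle, $\psi(x_i)=\exp(\ell+i)$ for some $|x_i|=\rho_i$. Since $B(x_i,d_i)\subset A_1\cap B_{\rho_{i+1}}$, the mean value inequality shows that
\[
F_i:=\{x\in A_1\cap B_{\rho+\delta}:\ \ell+i-1<\ln\psi(x)\le\ell+i+1\}
\]
has measure at least $cd_i^N$. On $F_i$, either $g\ge(\ell+i)/2$ or $\ln(V\psi)\ge(\ell+i)/2-1$, whence $(\ell+i)^s\le C(g^s+V\psi)$. Each point lies in at most two of these sets, so that $\sum_i(\ell+i)^sd_i^N\le C$. As $s>N-1$, H\"older's inequality gives $\delta=\sum_id_i\le C\ell^{-1/a}$, which is the claim.

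\medskip\noindent\textbf{Step 2.} Let $I$ be the integral in \eqref{D}. Integrating against a cut-off function gives $\int_{B_{\rho+\delta}}\Delta\psi\le C\delta^{-2}\mathsf m(\rho+2\delta)$ when $\rho+2\delta\le2$. We infer from \eqref{domar} and H\"older's inequality that
\[
\mathsf m(\rho)\le C\delta^{-2}\exp(C\delta^{-a})I^{1-\theta}\mathsf m(\rho+2\delta)^\theta.
\]
We iterate this from $\rho=3/2$ with $\delta_i=1/(8i^2)$, $i\ge1$. Since $\sum2\delta_i<1/2$ and $\sum\theta^ii^{2a}<\infty$, we obtain \eqref{D}.

\medskip\noindent\textbf{Step 3.} Let $\psi\in\cT_\infty$ have finite energy on $\bar B_{2r}$. Take $\zeta\in C_c^2(B_{3r/2})$ with $\zeta\ge0$, $\zeta=1$ on $B_{5r/4}$ and $|\Delta\zeta|\le Cr^{-2}$. By \eqref{young} and \eqref{D}, at each time,
\[
b\int|\partial_t\psi|\zeta^{1/m}\le b^m\int\psi\Delta\zeta+C\int_{B_{2r}}e(\partial_t\psi,0,\Delta\psi)\le C\int_{B_{2r}}e(\partial_t\psi,V\psi,\Delta\psi).
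\]
Integration in time gives $b\int_{B_{5r/4}}\psi(0)\le C\cE_{\bar B_{2r}}(\psi)$, and \eqref{L} follows from the mean value inequality.
\end{proof}

\subsection{Barenblatt and dipole solutions with variable mass}

We set
\[
(H,n,k):=\begin{cases}(1,\,N,\,N-2)&\text{if }N\ge2,\\ (|x|,\,2+1/m,\,1)&\text{if }N=1,\end{cases}\qquad \phi(r):=(1-r^{n-k})_+^{1/(m-1)},
\]
and regard $H$ also as a function of $r=|x|$. Then $H^2r^{N-2}=r^k$ and $H^{1+1/m}r^N=r^n$, and $\omega=k/n$ for $N\ne2$. For positive, locally Lipschitz functions $M(t)$ and $R(t)$ satisfying
\begin{equation}\label{radius}
M\frac{R'}R=m'(n-k)h^mR^k,\qquad h:=MR^{-n},
\end{equation}
we define $U(t,x):=h(t)H(x)^{1/m}\phi(|x|/R(t))$. For $r>0$ we have
\[
\Delta U^m=h^mHr^{-k-1}\partial_r\big(r^{k+1}\partial_r\phi^m(r/R)\big)=-m'(n-k)h^mR^{k-n}H^{1/m}r^{1-n}\partial_r\big(r^n\phi(r/R)\big),
\]
and therefore, in the sense of distributions,
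\begin{equation}\label{eqU}
\partial_tU=\Delta U^m+\frac{M'}MU-2h^m\delta_0\mathbf 1_{N=1}.
\end{equation}
For constant $M$, this is the Barenblatt solution if $N\ge2$, and the dipole solution on each half-line if $N=1$, see \cite{Va07}. The integrals of $HU$ and $U$ are constant multiples of $M$ and $M/H(R)$, respectively.

\begin{lemma}\label{lem.U}
Let $\psi\in\cT_\infty$ have finite energy on a closed ball $K\supset B_{R(t)}$. Set
\[
X(t):=\int U\psi\,dx,\qquad G(t):=\int U^m\Delta\psi\,dx,\qquad E(t):=\int_Ke(\partial_t\psi,V\psi,\Delta\psi)\,dx.
\]
Let $P(r)$ be the mean of $\psi(t)$ on $\partial B_r$ and $Q:=P/H$. Then, for $\eta\in(0,1)$ and $0<\rho\le R$,
\begin{align}
X'&\ge(1-\eta)G-C_\eta E+\frac{M'}MX-2h^m\psi(t,0)\mathbf 1_{N=1},\label{X1}\\
\frac XM&\le CQ(\rho)+\frac{CG}{h^m\rho^k}\qquad\text{if }N\ne2,\label{X2}\\
\frac{R'}RX&\le2\pi h^mQ(\rho)+G\ln\frac R\rho\qquad\text{if }N=2.\label{X3}
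\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{X1} follows from \eqref{eqU} and \eqref{young}. For $r<R$, Green's formula and the monotonicity of $\phi$ give
\[
|\partial B_1|\,r^{k+1}Q'(r)\le\int_{B_r}H\Delta\psi\,dx\le\frac G{h^m\phi^m(r/R)},
\]
where $|\partial B_1|=2$ if $N=1$. Moreover, $\int_{|x|>r}HU\le CM\phi^m(r/R)$, because $1-\xi^n\le C\phi^{m-1}(\xi)$ on $[0,1]$. Hence
\[
\int_{|x|>\rho}U\psi=Q(\rho)\int_{|x|>\rho}HU+\int_\rho^RQ'(r)\int_{|x|>r}HU\,dxdr\le CMQ(\rho)+\frac{CMG}{h^m}\int_\rho^R\frac{dr}{r^{k+1}}.
\]
As $P$ is non-decreasing, $\int_{B_\rho}U\psi\le P(\rho)\int_{B_\rho}U\le CMQ(\rho)$, and \eqref{X2} follows. For $N=2$ we have the identities $\int_{|x|>r}U=(\pi M/m')\phi^m(r/R)$ and $(\pi M/m')R'/R=2\pi h^m$, with which the same computation gives \eqref{X3}.
\end{proof}

\section{The capacitary criterion}\label{sec.crit}

\subsection{A comparison principle for time integrals}

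\begin{proposition}\label{prop.comp}
There is $c_0=c_0(m,p)>0$ with the following property. Let $V$ and $u_0\in\cX$ be smooth, $T<\infty$ and $\Sigma_T(u_0)\subset B_R$. If $w\in C^2([0,T]\times\bar B_R)$ satisfies $w\ge0$, $\partial_tw\ge0$ and
\begin{equation}\label{super}
-\Delta w+c_0(\partial_tw)^{1/m}+c_0V\int_0^t(\partial_tw)^\theta\,d\tau\ge u_0,
\end{equation}
then $\int_0^tu^m\,d\tau\le w$ in $[0,T]\times B_R$.
\end{proposition}

\begin{proof}
In this proof, $c$ and $C$ depend only on $m$ and $p$.

\medskip\noindent\textbf{Step 1. The envelope.} Let $\eta>0$. Adding $\eta(2R^2-|x|^2)$ to $w$ and letting $\eta\to0$ at the end, we may assume that $w\ge\eta R^2$ and that \eqref{super} holds with right-hand side $u_0+2N\eta$. Fix $\delta>0$ such that
\begin{equation}\label{delta}
2T\delta^m<\eta R^2,\qquad \delta+2T\delta^p\|V\|_{L^\infty(B_R)}<2N\eta.
\end{equation}
Let $z$ solve $\partial_tz=\Delta z^m-V(z^p-\delta^p)$ in $B_R$, with $z(0)=u_0+\delta$ and $z=\delta$ on $\partial B_R$. Then $z\ge\delta$, so that $z$ is smooth in $[0,T]\times\bar B_R$, and $z\ge u$ by comparison. For $\lambda\in[1/4,1]$, the function $z_\lambda(t,x):=\lambda^{1/(m-1)}z(\lambda t,x)$ satisfies
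\begin{equation}\label{zl}
\Delta z_\lambda^m\ge\partial_tz_\lambda+4^{-m'}Vz_\lambda^p-\delta^pV.
\end{equation}
With $\varepsilon:=\min\{1,(m-1)/4\}$ and maxima taken over $\lambda\in[1/4,1]$, we define
\[
S:=\max_\lambda z_\lambda,\qquad Y(t,x):=\int_0^tS^m(\tau,x)\,d\tau+\varepsilon t\max_\lambda\Big\{\Big(\lambda-\frac14\Big)z_\lambda^m(t,x)\Big\}.
\]
As $S\ge u$, it suffices to prove that $Y<w$. This holds on the parabolic boundary by \eqref{delta}. Assume for contradiction that there is a first time $t_0>0$ at which $Y(t_0,x_0)=w(t_0,x_0)$ for some $x_0\in B_R$.

Let $\lambda(\tau)$ be the largest maximizer in the definition of $S(\tau,x_0)$, which is a Borel function of $\tau$. Let $\lambda_0$ be a maximizer in the second term of $Y(t_0,x_0)$. Since $z>0$, we have $\beta:=\lambda_0-1/4>0$. The function
\[
\tilde Y(t,x):=\int_0^tz_{\lambda(\tau)}^m(\tau,x)\,d\tau+\varepsilon\beta tz_{\lambda_0}^m(t,x)
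\]
is smooth in $x$, and $\tilde Y(\cdot,x_0)$ is of class $C^1$. Moreover, $\tilde Y\le w$ for $t\le t_0$, with equality at $(t_0,x_0)$. From now on, all functions are evaluated at $x_0$, and at time $t_0$ when they are not integrated or maximized in time. We set
\[
D:=\varepsilon\beta t_0\partial_tz_{\lambda_0},\qquad \mathcal I:=\int_0^{t_0}S^p\,d\tau+\varepsilon\beta t_0z_{\lambda_0}^p.
\]
The function $S(\cdot,x_0)$ is Lipschitz continuous and is touched from below by $z_{\lambda(\tau)}$ at time $\tau$. Its derivative thus equals $(\partial_tz_\lambda)|_{\lambda=\lambda(\tau)}$ for a.e.\ $\tau$. We then deduce from \eqref{zl} that
\begin{equation}\label{c1}
\Delta w\ge\Delta\tilde Y\ge S+D+4^{-m'}V\mathcal I-u_0-\delta-2T\delta^pV.
\end{equation}

\medskip\noindent\textbf{Step 2. The time derivative.} Since $\lambda_0>1/4$, the derivative of $(\lambda-1/4)z_\lambda^m$ with respect to $\lambda$ is non-negative at $\lambda_0$. Using $\lambda\partial_\lambda z_\lambda=z_\lambda/(m-1)+t\partial_tz_\lambda$, we find
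\[
D\ge-\varepsilon\Big(\frac{\lambda_0}m+\frac\beta{m-1}\Big)z_{\lambda_0}\ge-\frac S2.
\]
In addition, $\partial_tw\le\partial_t\tilde Y\le2S^m+mS^{m-1}D_+\le2(S+D_+)^m$. Consequently,
\begin{equation}\label{c2}
(\partial_tw)^{1/m}\le4(S+D).
\end{equation}

\medskip\noindent\textbf{Step 3. The memory term.} For $j\ge0$, let $t_j:=2^{-j}t_0$, $I_j:=[t_{j+1},t_j]$ and $Z_j:=\max_{I_j}z$. We first check that
\begin{equation}\label{c3}
\sum_{j\ge0}t_jZ_j^p\le C\mathcal I.
\end{equation}
For $j\ge1$ we have $S\ge4^{-1/(m-1)}Z_j$ on $I_{j-1}$, which bounds the sum over $j\ge1$. Next, comparing $\lambda_0$ with all $\lambda\in[1/2,1]$ gives $Z_0\le Cz_{\lambda_0}$. If $\lambda_0\ge1/2$, then $\beta\ge1/4$ and the second term of $\mathcal I$ controls $t_0Z_0^p$. Otherwise $z_{\lambda_0}\le Z_1$. This proves \eqref{c3}.

Since $w\ge\tilde Y$ with equality at $t_0$, and $S\le\max\{Z_i,Z_{i+1},Z_{i+2}\}$ on $I_i$,
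\[
\int_{I_j}\partial_tw\,d\tau\le w(t_0)-w(t_{j+1})\le\tilde Y(t_0)-\tilde Y(t_{j+1})\le\int_{t_{j+1}}^{t_0}S^m\,d\tau+t_0S^m(t_0)\le C\sum_{i\le j+2}t_iZ_i^m.
\]
H\"older's inequality, the subadditivity of $\xi\mapsto\xi^\theta$ and \eqref{c3} now give
\begin{equation}\label{c4}
\int_0^{t_0}(\partial_tw)^\theta\,d\tau\le C\sum_{j\ge0}t_j^{1-\theta}\sum_{i\le j+2}t_i^\theta Z_i^p\le C\sum_{i\ge0}t_iZ_i^p\le C_1\mathcal I,
\end{equation}
where we used $\theta<1$ to sum over $j\ge i-2$.

Take $c_0:=\min\{1/4,4^{-m'}/C_1\}$. By \eqref{c1}, \eqref{c2} and \eqref{c4}, the left-hand side of \eqref{super} at $(t_0,x_0)$ is at most $u_0+\delta+2T\delta^pV$. This is less than $u_0+2N\eta$ by \eqref{delta}, a contradiction.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{th.main}]
\textbf{Step 1. The lower bound.} Assume that $\Sigma_T(u_0)\subset K$ and let $\psi\in\cT_T$ satisfy $\cE_K(\psi;f)<\infty$. The weak formulation and \eqref{young} with $\eta=1$ give
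\[
\int u_0\psi(0)=\int_0^T\!\!\int_K\big(|\partial_t\psi|u+V\psi u^p-u^m\Delta\psi\big)\le C\cE_K(\psi;f)+\int_0^T\!\!\int_Kfu^m.
\]
For $\kappa\ge\max\{1,C\}$, this proves the first inequality in \eqref{main2} and, with $f=0$, the second implication in \eqref{main1}.

It remains to show that, if $L:=\cW_{K,T}(\kappa u_0;f)$ is finite, then $\Sigma_T(u_0)\subset K$ and $\int_0^T\!\int_Kfu^m\le L$. Indeed, $\|u_0\|_{K,T}\le1/\kappa$ implies $\cW_{K,T}(\kappa u_0;0)=0$ by homogeneity.

\medskip\noindent\textbf{Step 2. A generalized supersolution.} Fix $0<T_1<T_2<T$ and set $\mathcal K:=[0,T_1]\times K$. For $a=(a_1,a_2,a_3)\in L^{m'}(\mathcal K)\times L^q(\mathcal K)\times C(\mathcal K)$, extended by zero for $t>T_1$, let
\[
\mathcal J(a):=\inf_{\psi\in\cT_T}\Big\{\int_0^T\!\!\int_Ke(-\partial_t\psi+a_1,V\psi+a_2,\Delta\psi+f+a_3)-\kappa\int u_0\psi(0)\Big\}.
\]
The function $\mathcal J$ is convex and $\mathcal J(0)=-L$. A test function equal to $(T_2-t)_+^{m'+2}(1+|x|^2)$ near $K$ has finite energy, and its Laplacian has a positive lower bound on $\mathcal K$. Hence $\mathcal J$ is bounded from above near $0$, and thus has a subgradient at $0$ \cite[Chapter~I]{ET76}. We write it as $(v_1,v_2,-\mu)$, with $v_1\in L^m(\mathcal K)$, $v_2\in L^{1/\theta}(\mathcal K)$ and $\mu$ a finite signed measure on $\mathcal K$.

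Let $\psi\in\cT_{T_1}$ and $(\alpha,\beta,\nu)\in L^{m'}(\mathcal K)\times L^q(\mathcal K)\times C(\mathcal K)$. The subgradient inequality at $a=(\alpha+\partial_t\psi,\beta-V\psi,\nu-\Delta\psi-f)$ yields
\begin{align*}
L-\int f\,d\mu\ge{}&\Big[\int_{\mathcal K}\big(v_1\alpha+v_2\beta-e(\alpha,\beta,\nu)\big)-\int\nu\,d\mu\Big]\\
&+\Big[\kappa\int u_0\psi(0)+\int_{\mathcal K}\big(v_1\partial_t\psi-v_2V\psi\big)+\int\Delta\psi\,d\mu\Big].
\end{align*}
The brackets are positively homogeneous in $(\alpha,\beta,\nu)$ and in $\psi$, respectively. Both are therefore non-positive, and $\int f\,d\mu\le L$. Maximizing the first one in $\alpha$ and $\beta$ for each $\nu>0$, we obtain
\begin{equation}\label{d1}
\mu\ge c\big(|v_1|^m+|v_2|^{1/\theta}\big)\,dxdt,\qquad c=c(m,p)>0.
\end{equation}
We extend $v_1$, $v_2$ and $\mu$ by zero, and denote by $I$ the primitive in time starting from $-\infty$. Taking $\psi=\int_t^\infty\zeta\,d\tau$ in the second bracket, with $\zeta\ge0$ smooth and compactly supported, we find
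\begin{equation}\label{d2}
-\Delta I\mu+|v_1|+I(V|v_2|)\ge\kappa u_0\qquad\text{in }\mathcal D'((0,T_1)\times\R^N).
\end{equation}

\medskip\noindent\textbf{Step 3. Regularization.} Let $(\chi_l)_{l\ge1}$ be standard mollifiers in $\R^N$, and let $\vartheta_\varepsilon$ be a mollifier in time supported in $(-\varepsilon,0)$. The functions
\[
w:=\kappa^{-1}I\mu*(\vartheta_\varepsilon\chi_l),\qquad \tilde V_l:=(V^q*\chi_l+1/l)^{1/q}
\]
are smooth. Moreover $\partial_tw\ge0$, $w=0$ for $t\le-\varepsilon$, and $0\le w\le\bar\mu*\chi_l$, where $\bar\mu$ is the projection of $\mu$ on $K$. By H\"older's inequality and \eqref{d1},
\[
|v_1|*(\vartheta_\varepsilon\chi_l)\le C(\kappa\partial_tw)^{1/m},\qquad (V|v_2|)*(\vartheta_\varepsilon\chi_l)\le C\tilde V_l(\kappa\partial_tw)^\theta,
\]
with $C=C(m,p)$. We now fix $\kappa$ so large that $C\kappa^{1/m-1}\le c_0$ and $C\kappa^{\theta-1}\le c_0$. Then \eqref{d2} gives, for $0\le t\le T_1-\varepsilon$,
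\[
-\Delta w+c_0(\partial_tw)^{1/m}+c_0\tilde V_l\int_{-\varepsilon}^t(\partial_tw)^\theta\,d\tau\ge u_0*\chi_l.
\]
The integral over $(-\varepsilon,0)$ is at most $\varepsilon^{1-\theta}\|\bar\mu*\chi_l\|_\infty^\theta$.

Let $u_l$ solve \eqref{CP} with weight $\tilde V_l$ and datum $u_0*\chi_l$. Up to time $T_1$, all these solutions are supported in a compact subset of some ball $B_R$. Proposition~\ref{prop.comp} applies to $w+C_l\varepsilon^{1-\theta}(R^2-|x|^2)$, for a suitable $C_l$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we obtain $\int_0^{T_1}u_l^m\,dt\le\bar\mu*\chi_l$. Since $\tilde V_l\to V$ in $L^1(B_R)$, we may let $l\to\infty$ thanks to \eqref{stab}, and find that $\big(\int_0^{T_1}u^m\,dt\big)dx\le\bar\mu$. Thus $\Sigma_{T_1}(u_0)\subset K$ and $\int_0^{T_1}\!\int_Kfu^m\le L$. As $T_1<T$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.loc}]
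Let $u_M$ be the solution with datum $M\mathbf 1_{B_1}/|B_1|$. By \eqref{main1}, it is localized if $\kappa M<\Cp(V)$ and is not if $M>\kappa\Cp(V)$. We are left with showing that $V$ is localizing as soon as every $u_M$ is localized.

The function $M^{-1}u_M(M^{1-m}t,x)$ solves \eqref{eq1} with weight $M^{p-m}V$. By comparison and \eqref{stab}, it increases as $M\to\infty$ to a solution of the porous medium equation, and the convergence is locally uniform for $t>0$ by the H\"older estimates of \cite{PV93}. Given $u_0\in\cX$, this limit is positive on the support of $u_0$ at some time. Hence $u_0\le u_M(t)$ for some $M$ and $t$, and we conclude by comparison.
\end{proof}

\subsection{Location of the support}

\begin{proof}[Proof of Theorem~\ref{th.max}]
The assumption implies that $V$ belongs to the Muckenhoupt class $A_\infty$. By \cite{CF74}, the measure $V\,dx$ is doubling and $\av{V^{-\delta}}B\le C\av VB^{-\delta}$ for some $\delta>0$ and all balls $B$. Thus \eqref{Hloc} holds uniformly on all annuli $y+A_r$, with $s=N$ and $b=b(y,r)$.

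The set $O:=\{\mathcal Mu_0>1/C_0\}$ is open, and $u_0=0$ a.e.\ outside $O$ by Lebesgue's differentiation theorem. It is also bounded. Indeed, if $|x|$ is large and $B(x,r)$ meets the support of $u_0$, then $r\ge|x|/2$ and $\av V{B(x,r)}\ge c\|V\|_{L^\infty(B(x,3r))}\ge c\|V\|_{L^\infty(B_r)}$.

Consider a Whitney covering of $O$ by balls $B(y_i,r_i)$, where $4r_i$ is the distance from $y_i$ to $\R^N\setminus O$ and the balls $\bar B(y_i,2r_i)$ have bounded overlap. Each $B(y_i,r_i)$ lies in a ball of radius $5r_i$ centered outside $O$, so that $\av{u_0}{B(y_i,r_i)}\le Cb(y_i,r_i)/C_0$ by doubling. For $\psi\in\cT_\infty$, \eqref{L} then gives
\[
\int u_0\psi(0)\le\frac C{C_0}\sum_ib(y_i,r_i)r_i^N\max_{\bar B(y_i,r_i)}\psi(0)\le\frac C{C_0}\cE_{\bar O}(\psi).
\]
For $C_0$ large, \eqref{main1} yields $\Sigma_\infty(u_0)\subset\bar O$.

Conversely, let $K:=\Sigma_\infty(u_0)$, $x\notin K$ and $r>0$. Set $b:=b(x,r)$, $\tau:=r^2b^{1-m}$, $d:=N-1/2$ and $g(y):=\Theta(r^d|y-x|^{-d}-2^{-d})$. The function $g$ is supported in $\bar B(x,2r)$, and satisfies $\int g\le Cr^N$ and $g\le Cr^2\Delta g$ away from $x$. After a modification near $x$, outside $K$, the function $\psi:=(1-t/\tau)_+^{m'+2}g$ belongs to $\cT_\infty$. Since $r^2V\le Cb^{m-p}$ on $B(x,2r)$,
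\[
\cE_K(\psi)\le C\tau r^N\big(\tau^{-m'}r^{2(m'-1)}+r^{-2}b^m\big)=2Cbr^N.
\]
As $g\ge c$ on $B(x,r)$, \eqref{main1} gives $\av{u_0}{B(x,r)}\le Cb$. Hence $\mathcal Mu_0(x)\le C$.
\end{proof}

\section{Localization}\label{sec.loc}

Both proofs in this section follow the same scheme, in the notation of Lemma~\ref{lem.U}. Given a large number $M_*$, we construct a solution $(M,R)$ to \eqref{radius} with $M(0)=M_*$ and $R(0)\ge2$, and a time $t_*$, such that the following holds with $R_*:=R(t_*)$, $K:=\bar B_{2R_*}$ and constants independent of $M_*$:
\begin{itemize}
\item[(i)] $X'\ge-CE$ on $(0,t_*)$ for every $\psi\in\cT_\infty$ with $\cE_K(\psi)<\infty$;
\item[(ii)] $M(t_*)\le CbR_*^NH(R_*)$ for some $b$ satisfying \eqref{Hloc} with $r=R_*$.
\end{itemize}
By (ii) and \eqref{L}, $X(t_*)\le CbR_*^N\max_{\bar B_{R_*}}\psi(0)\le C\cE_K(\psi)$, so that $X(0)\le C\cE_K(\psi)$ by (i). Since spherical means are non-decreasing, $X(0)\ge\av{\psi(0)}{B_1}\int_{|x|>1}U(0)$. Therefore
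\begin{equation}\label{scheme}
\Cp(V)\ge\frac{cM_*}{H(R(0))}.
\end{equation}
In both cases the right-hand side will tend to infinity with $M_*$, and Corollary~\ref{cor.loc} will apply.

\begin{proof}[Proof of Theorem~\ref{th.series}~(b)]
We replace $M_j$ by $\min\{M_j,1\}$, which does not change the series, and set
\begin{equation}\label{hj}
r_j:=2^j,\qquad b_j:=\frac{M_j}{r_j^NH(r_j)},\qquad h_j:=\frac{M_j}{r_j^n}=\frac{b_j}{H(r_j)^{1/m}}.
\end{equation}
Then $b_j^{m-p}\le r_j^2V_j$, so that \eqref{Hloc} holds for $(r_j,b_j)$, uniformly in $j$. With $\delta:=\min\{m-p,\omega\}/2$, we have
\begin{equation}\label{almost}
x^{-\delta}\Phi(x)\le Cy^{-\delta}\Phi(y),\qquad 0<x\le y\le1.
\end{equation}

\medskip\noindent\textbf{Step 1. Selection of annuli.} For each $i\in\mathbb Z$, finitely many indices satisfy $2^{i-1}<h_j\le2^i$. Let $\mathcal N$ consist of the largest index of each non-empty class. If $j\in\mathcal N$ and $j'<j$ are in the same class, then $M_{j'}\le2^{1-n(j-j')}M_j$. Together with \eqref{almost}, this gives
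\begin{equation}\label{sparse}
\sum_{j\in\mathcal N}\Phi(M_j)=\infty,\qquad \sum_{j\in\mathcal N,\ h_j<h}h_j^{m-p}\le Ch^{m-p}\quad\text{for all }h>0.
\end{equation}

\medskip\noindent\textbf{Step 2. Proof of (i).} We take $R(0):=\sqrt{M_*}$ and couple \eqref{radius} with
\[
M'=-c_1h^p\sum_{j\in J}h_j^{m-p}r_j^k,\qquad J:=\{j\in\mathcal N:\ 4r_j\le R,\ h_j<h\},
\]
where $c_1>0$ is small. By \eqref{sparse},
\begin{equation}\label{loglip}
0\le-\frac{d\ln M}{d\ln R}=\frac{c_1}{m'(n-k)}\sum_{j\in J}\Big(\frac{h_j}h\Big)^{m-p}\Big(\frac{r_j}R\Big)^k\le1.
\end{equation}
Since $R$ increases and $h$ decreases, each index enters and leaves $J$ at most once. The system is thus solved piecewise, $M$ stays positive, and $R$ attains every value larger than $R(0)$.

For $j\in J$ we have $U\ge chH(r_j)^{1/m}$ on $A_{r_j}$. Hence \eqref{S} and \eqref{young} give
\[
h^p\sum_{j\in J}h_j^{m-p}r_j^kQ(r_j)\le C\int V\psi U^p\le C(G+E).
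\]
Applying \eqref{X2} with $\rho=r_j$ in each term and using \eqref{sparse}, we find $|M'|X/M\le Cc_1(G+E)$. We require $Cc_1\le1/2$. If $N=1$, then $h\le M_*^{-1/(2m)}\le b_0$ for $M_*$ large, so that $h^m\psi(t,0)\le CE$ by \eqref{D}. Property (i) now follows from \eqref{X1} with $\eta=1/2$, whatever the choice of $t_*$.

\medskip\noindent\textbf{Step 3. Proof of (ii).} For $r_j\ge R(0)$, let $\mu_j$ be the value of $M$ when $R=r_j$, and set $x_j:=M_j/\mu_j$ and $y_0:=4^{-n-1}$. If $x_j\ge y_0/2$ for some $j$, then (ii) holds with $R_*=r_j$ and $b=b_j$. Assume for contradiction that this never happens.

Fix $j\in\mathcal N$ with $r_j\ge R(0)$. As $R$ runs over $[r_j,\infty)$, the variable $y:=hr_j^n/\mu_j$ decreases from $1$ to $0$. By \eqref{loglip}, $|d\ln y|\le(n+1)\,d\ln R$ and $y\ge(r_j/R)^{n+1}$. Moreover,
\[
\frac{h_j}h=\frac{x_j}y,\qquad \Big(\frac{r_j}R\Big)^k=\Big(\frac{y\mu_j}M\Big)^\omega.
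\]
In particular, $j\in J$ when $x_j<y\le y_0$. We multiply \eqref{loglip} by $M^\delta$ and integrate with respect to $\ln R$. Since $M^{\delta-\omega}\ge\mu_j^{\delta-\omega}$ for $R\ge r_j$, we obtain
\[
M_*^\delta\ge c\sum_j\mu_j^\delta x_j^{m-p}\int_{x_j}^{y_0}y^{\omega-(m-p)}\frac{dy}y\ge c\sum_j\mu_j^\delta\Phi(x_j),
\]
the sums being over $j\in\mathcal N$ with $r_j\ge R(0)$. As $x_j\ge M_j/M_*$, \eqref{almost} gives
\[
\mu_j^\delta\Phi(x_j)=M_j^\delta x_j^{-\delta}\Phi(x_j)\ge cM_*^\delta\Phi(M_j/M_*)\ge cM_*^{-\delta}\Phi(M_j).
\]
This contradicts \eqref{sparse}. Thus (ii) holds, and \eqref{scheme} yields $\Cp(V)\ge c\sqrt{M_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.plane}~(b)]
There is $\bar r>1$ such that \eqref{Hloc} holds uniformly for $r\ge\bar r$, with
\begin{equation}\label{br}
b=b(r):=r^{-2}\exp\big(-\gamma\sqrt{\ln r}\big).
\end{equation}
Choose $\eta\in(0,1)$ with $\gamma<4\sqrt{1-\eta}$. We set $\xi:=\ln R$, $\ell:=(\ln M+\gamma\sqrt\xi)/2$ and $\rho:=R\exp(-\ell)$. As long as $\ell\ge1$, we couple \eqref{radius} with
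\[
\frac{d\ln M}{d\xi}=-\frac{1-\eta}\ell.
\]
Since $2\ln\rho\ge2\xi-\gamma\sqrt\xi-\ln M_*$, we can take $R(0)$ so large that $\rho\ge\bar r$ throughout. Then $h=\rho^{-2}\exp(-\gamma\sqrt\xi)\le b(\rho)$, whence $h^mQ(\rho)\le CE$ by \eqref{D}. By \eqref{X3},
\[
\frac{|M'|}MX=\frac{1-\eta}\ell\,\frac{R'}RX\le(1-\eta)G+CE,
\]
and (i) follows from \eqref{X1}. Finally,
\[
\xi\frac d{d\xi}\Big(\frac\ell{\sqrt\xi}\Big)=\frac\gamma4-\frac{(1-\eta)\sqrt\xi}{2\ell}-\frac\ell{2\sqrt\xi}\le\frac\gamma4-\sqrt{1-\eta}<0.
\]
Hence $\ell$ reaches the value $1$ at a finite radius $R_*$, where $M=\exp(2)R_*^2b(R_*)$. This is (ii), and \eqref{scheme} yields $\Cp(V)\ge cM_*$.
\end{proof}

\section{Non-localization}\label{sec.nonloc}

\begin{proof}[Proof of Theorem~\ref{th.series}~(a)]
We keep the notation \eqref{hj}. Only the inequalities $r_j^2V_j\le b_j^{m-p}$ are used, so we may assume that $M_0>0$. Take $M\equiv1$ in \eqref{radius} and $u_0:=U(0)$, with $R(0)$ so large that $h(0)\le h_0$. Let $v:=u$ if $N\ge3$. If $N=1$, let $v$ solve \eqref{CP} in $\R\setminus\{0\}$ with $v(t,0)=0$. In both cases, $v\le u$ and $v\le U$.

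Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$, and set
\[
\varrho(t):=\sum_{j\ge0}r_{j+1}^k\chi\Big(\frac{h_j}{h(t)}\Big),\qquad \psi(t,x):=H(x)\big(1-\varrho(t)|x|^{-k}\big)_+.
\]
The sum is locally finite because $h_j\to0$. The function $\psi$ is locally Lipschitz and subharmonic, and it vanishes in $B_{r_{j+1}}$ whenever $h\le h_j$. In particular, it vanishes in $B_2$. We use it as a test function after mollification. Since $\int HU|x|^{-k}=CR^{-k}=Ch^\omega$, we get
\[
\frac d{dt}\int v\psi\ge-Ch^\omega\varrho'-C\sum_{j:\ h_j<h<r_j^{-n}}h^ph_j^{m-p}r_j^k.
\]
Only indices with $0<h_j<h(0)$ contribute, and they satisfy $M_j<1$ if $R(0)$ is large. The $j$-th term of $\varrho$ varies only while $h_j\le h\le2h_j$, and $dt=ch^{\omega-m}|dh|/h$ by \eqref{radius}. Up to a constant, the total loss due to the index $j$ is thus at most
\[
r_j^kh_j^\omega+r_j^kh_j^{m-p}\int_{h_j}^{r_j^{-n}}h^{\omega-(m-p)}\frac{dh}h=M_j^\omega+M_j^{m-p}\int_{M_j}^1y^{\omega-(m-p)}\frac{dy}y\le C\Phi(M_j).
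\]
Consequently, for all $t\ge0$,
\[
\int v(t)\psi(t)\ge\int HU(0)-C\sum_j\min\{h(0)r_j^n,M_j\}^\omega-C\sum_{j:\ h_j<h(0)}\Phi(M_j).
\]
The first term is a fixed positive constant, and both sums tend to zero as $R(0)\to\infty$, by dominated convergence. We may thus fix $R(0)$ such that $\int v\psi$ has a positive lower bound. If $\Sigma_\infty(u_0)$ were bounded, we would have $\int v\psi\le\int_{\Sigma_\infty(u_0)}HU\le Ch(t)\to0$, a contradiction.
\end{proof}

The two remaining results rest on the following consequence of Theorem~\ref{th.main}.

\begin{lemma}\label{lem.esc}
Let $\psi\in C^2([0,\infty)\times\R^N)$ be non-increasing in time, with $\psi(0)\not\equiv0$ and $\cE_{\R^N}(\psi)<\infty$. If $\psi(t)$ vanishes on any given ball for $t$ large, then $V$ is not localizing.
\end{lemma}

\begin{proof}
Choose $u_0\in\cX$ with $\int u_0\psi(0)>\kappa\cE_{\R^N}(\psi)$. If $K:=\Sigma_\infty(u_0)$ were compact, the product of $\psi$ with a cut-off function equal to one near $K$ would contradict \eqref{main1}.
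\end{proof}

From now on, $\zeta$ is a smooth non-increasing function with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$.

\begin{proof}[Proof of Theorem~\ref{th.plane}~(a)]
Choose $\eta\in(0,1)$ such that $\gamma_1:=\gamma-2/(1-\eta)>2$. Set $F(\xi):=\exp(2\sqrt\xi)$ and $\mu(\xi):=\exp(-\gamma_1\sqrt\xi)$. For $\xi\ge1$, $F'=F/\sqrt\xi$ and $F''$ is comparable to $F/\xi$. Let $L(t)$ solve $L'=\exp(-2mL)\mu(L)^{m-1}$ with $L(0)$ large, so that $L(t)\to\infty$. For $\xi:=\ln|x|\ge1$, we define
\[
\Psi(t,x):=F(\xi)-(1-\eta)\int_\xi^\infty(y-\xi)F''(y)\zeta(y-L(t))\,dy.
\]
Then $\partial_t\Psi\le0$, $\Psi\le F$ and $\Delta\Psi\ge\eta|x|^{-2}F''$. For $\xi\le L$, Taylor's formula gives
\[
\Psi\le\eta F(\xi)+(1-\eta)\big[F(L)-(L-\xi)F'(L)\big]\le F(L)\Big(1-\frac{(1-\eta)(L-\xi)}{\sqrt L}\Big).
\]
Thus $\Psi\le0$ for $\xi\le L_-:=L-\sqrt L/(1-\eta)$, and $\psi:=\Theta(\Psi)$ extends by zero to a $C^2$ function on the whole plane.

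On $[L_-,L+1]$, $F(\xi)$ is comparable to $F(L)$ and $|\partial_t\Psi|\le CL'F(L)$, while $\partial_t\Psi=0$ for $\xi\ge L+1$. With $b$ as in \eqref{br}, we have $|x|^2V\le Cb(|x|)^{m-p}$ for $\xi\ge L_-$, and $b(\exp L_-)\le C\exp(-2L)\mu(L)$. We then infer from \eqref{trunc} that
\begin{align*}
\int_{\R^2}e(\partial_t\psi,V\psi,\Delta\psi)\,dx&\le CL^{m'-1}F(L)(L')^{m'}\exp(2m'L)+C\int_{L_-}^\infty\xi^{q-1}F(\xi)b(\exp\xi)^m\,d\xi\\
&\le CL^{m'+q}F(L)\big[(L')^{m'}\exp(2m'L)+\exp(-2mL)\mu(L)^m\big].
\end{align*}
By the choice of $L$, each term in the bracket equals $\mu(L)L'$. Since $\gamma_1>2$, the right-hand side is integrable in time, and Lemma~\ref{lem.esc} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.opt}]
Fix $\beta>0$ with $N\beta<m'-1$, and then $a>0$ with $(qa-N)\beta>1$. Let $V:=\exp(-ax_1)$ in the tube
\[
\mathcal C:=\{x:\ x_1>0,\ |x_i|<\pi/2\text{ for }2\le i\le N\}
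\]
and $V:=1$ elsewhere. Since $|\mathcal C\cap A_r|\le Cr$, we have $\inf_jV_j>0$, and the supremum in \eqref{H} is finite for $s=N-1$.

Take $\eta\in(0,1)$ with $\eta\|\zeta''\|_\infty\le1$ and $L(t):=1+|\ln\eta|+\beta\ln(1+t)$. In $\mathcal C$, we set
\[
\Psi(t,x):=\big[\exp(Nx_1)-\eta\exp(NL)\zeta(x_1-L)\big]g(x),\qquad g(x):=\prod_{i=2}^N\cos x_i.
\]
Then $\partial_t\Psi\le0$, $\Delta\Psi\ge\exp(Nx_1)g\ge\Psi$, and $\Psi\le0$ for $x_1\le L-|\ln\eta|$. The function $\psi:=\Theta(\Psi)$, extended by zero outside $\mathcal C$, is of class $C^2$. By \eqref{trunc} and the choice of $\beta$ and $a$,
\[
\cE_{\R^N}(\psi)\le C\int_0^\infty\Big[(L')^{m'}\exp(NL)+\exp\big((N-qa)L\big)\Big]dt<\infty.
\]
Lemma~\ref{lem.esc} shows that $V$ is not localizing.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Al85} N.~D. Alikakos, On the pointwise behavior of the solutions of the porous medium equation as $t$ approaches zero or infinity, \emph{Nonlinear Anal.} 9 (1985), 1095--1113.

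\bibitem{ADS02} S.~N. Antontsev, J.~I. D\'iaz and S.~Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, 2002.

\bibitem{BP85} P.~Baras and M.~Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.

\bibitem{BC81} Ph.~B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BNP82} M.~Bertsch, T.~Nanbu and L.~A. Peletier, Decay of solutions of a degenerate nonlinear diffusion equation, \emph{Nonlinear Anal.} 6 (1982), 539--554.

\bibitem{BT20} Z.~V. Besaeva and A.~F. Tedeev, The decay rate of the solution to the Cauchy problem for doubly nonlinear parabolic equation with absorption, \emph{Vladikavkaz. Mat. Zh.} 22 (2020), no.~1, 12--32.

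\bibitem{CV99} M.~Chaves and J.~L. V\'azquez, Free boundary layer formation in nonlinear heat propagation, \emph{Comm. Partial Differential Equations} 24 (1999), 1945--1965.

\bibitem{CS85} M.~Chipot and T.~Sideris, An upper bound for the waiting time for nonlinear degenerate parabolic equations, \emph{Trans. Amer. Math. Soc.} 288 (1985), 423--427.

\bibitem{CF74} R.~R. Coifman and C.~Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{De08} S.~P. Degtyarev, Conditions for instantaneous support shrinking and sharp estimates for the support of the solution of the Cauchy problem for a doubly non-linear parabolic equation with absorption, \emph{Sb. Math.} 199 (2008), 511--538.

\bibitem{DV85} J.~I. D\'iaz and L.~V\'eron, Local vanishing properties of solutions of elliptic and parabolic quasilinear equations, \emph{Trans. Amer. Math. Soc.} 290 (1985), 787--814.

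\bibitem{Do57} Y.~Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957), 429--440.

\bibitem{ET76} I.~Ekeland and R.~Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976.

\bibitem{HT19} M.~Huesmann and D.~Trevisan, A Benamou--Brenier formulation of martingale optimal transport, \emph{Bernoulli} 25 (2019), 2729--2757.

\bibitem{IL26} R.~G. Iagar and Ph.~Lauren\c{c}ot, Convergence to self-similarity for a degenerate parabolic equation with fast-growing spatially-dependent absorption, arXiv:2606.16430.

\bibitem{ILS24} R.~G. Iagar, Ph.~Lauren\c{c}ot and A.~S\'anchez, Self-similar shrinking of supports and non-extinction for a nonlinear diffusion equation with spatially inhomogeneous strong absorption, arXiv:2204.09307.

\bibitem{IM26} R.~G. Iagar and D.-R. Munteanu, A porous medium equation with dominating weighted absorption: three types of self-similar solutions, arXiv:2609.20397.

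\bibitem{Ka74} A.~S. Kalashnikov, The propagation of disturbances in problems of non-linear heat conduction with absorption, \emph{USSR Comput. Math. Math. Phys.} 14 (1974), no.~4, 70--85.

\bibitem{MP01} E.~Mitidieri and S.~I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \emph{Proc. Steklov Inst. Math.} 234 (2001), 1--362.

\bibitem{PT85} L.~A. Peletier and A.~Tesei, Diffusion in inhomogeneous media: localization and positivity, \emph{Ann. Mat. Pura Appl.} 141 (1985), 307--330.

\bibitem{PV93} M.~M. Porzio and V.~Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 103 (1993), 146--178.

\bibitem{Va07} J.~L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
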